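\documentclass[leqno,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\nablabar}{\overline{\nabla}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ricbar}{\overline{\Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Hesshat}{\widehat{\Hess}}
\newcommand{\Deltahat}{\widehat{\Delta}}
\newcommand{\Bhat}{\widehat{B}}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\trace}{\mathrm{trace}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title[The gradient estimate for maximal hypersurfaces]{A short proof of the gradient estimate for maximal hypersurfaces in Lorentzian products}
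\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo, Pelegr\'in and Rigoli bounded the hyperbolic angle of a maximal hypersurface lying on one side of a slice of a Lorentzian product, in terms of its height and of a lower bound for the Ricci curvature of the base. We give a short proof, with a better constant. Raised to a suitable negative power, the two sides of the estimate become a solution and a supersolution of the same linear equation, and Omori's maximum principle on the base compares them. A variant of the argument gives the sharp estimate and needs no assumption on the sectional curvature. We also include short proofs of the mean curvature estimates of the same authors for hypersurfaces with bounded angle or bounded height.
\end{abstract}

\maketitle

\section{Introduction and main results}

A static spacetime has a preferred family of observers at rest, and the hyperbolic angle of a spacelike hypersurface measures how fast its normal observers move with respect to them. An upper bound for this angle makes the mean curvature equation uniformly elliptic. Control of the angle is therefore central to the existence theory of maximal hypersurfaces \cite{Ba}, and it is closely tied to uniqueness theorems of Calabi-Bernstein type \cite{CY2}, \cite{AA}. The purpose of this note is to give a short proof of the bound found by Colombo, Pelegr\'in and Rigoli in \cite{CPR}.

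Let $(\PP,\sigma)$ be a connected Riemannian manifold of dimension $m\geq2$ and let $h>0$ be a smooth function on $\PP$. The standard static spacetime $\Mbar=\PP\times_h\RR$ is the manifold $\PP\times\RR$ with the metric
\[
\gbar=\sigma-h^2\,\di t^2 .
\]
The level sets of $t$ are called slices, and $\Mbar$ is a Lorentzian product when $h\equiv1$. A spacelike hypersurface is an immersion $\psi=(\pi,\tau):M\to\PP\times\RR$ of a connected $m$-manifold for which $g=\psi^\ast\gbar$ is Riemannian. If $N$ denotes its future unit normal, the hyperbolic angle $\theta\geq0$ and the mean curvature $H$ are given by
\[
\cosh\theta=-\gbar(N,h^{-1}\partial_t),\qquad mH=\trace\,(X\mapsto\nablabar_XN).
\]
The hypersurface is maximal if $H\equiv0$.

Besides $g$, the manifold $M$ carries the metric $\hat\sigma=\pi^\ast\sigma\geq g$, which is locally isometric to $\sigma$. We shall assume that $\sigma$ is complete and that $\pi$ is a covering map, so that $\hat\sigma$ is complete. This includes entire graphs and hypersurfaces on which $g$ is complete, but completeness of $g$ is never required.

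\begin{thm}\label{thm:main}
Let $\Mbar=\PP^m\times\RR$ be a Lorentzian product whose base is complete and satisfies, for a constant $G>0$,
\begin{equation}\label{ricci}
\Ric\geq-(m-1)G\,\sigma .
\end{equation}
Assume also that the sectional curvature of $\PP$ is at least $-B$ for some $B>0$. If $\psi:M\to\Mbar$ is a maximal hypersurface, $\pi$ is a covering map and the height $\tau$ omits a value $t_0$, then
\begin{equation}\label{estimate}
\cosh\theta\leq e^{(m-1)\sqrt G\,|\tau-t_0|}\qquad\text{on } M.
\end{equation}
\end{thm}

This contains Theorem 9 of \cite{CPR}, the principal and longest result of that paper, which has $\sqrt{2G}$ in place of $\sqrt G$. The idea of our proof is the following. Write $z=\cosh\theta$ and $u=|\tau-t_0|$. The functions $e^{-\sqrt Gu}$ and $z^{-1/(m-1)}$ are respectively a solution and a supersolution of
\[
\Delta\phi=G(z^2-1)\phi\qquad\text{on }(M,g),
\]
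and \eqref{estimate} says that the first lies below the second. Both take values in $(0,1]$, so their difference is bounded and no cut-off function is needed. Since $g$ may be incomplete, we apply the maximum principle at infinity for $\hat\sigma$ instead. This costs a factor $z^2$, and the equation supplies exactly that factor.

The proof of Theorem \ref{thm:main} is complete at the end of Section \ref{sec:main}. The two remaining sections are complements. In Section \ref{sec:sharp} we show that, with a little more work, the same comparison gives the optimal result.

\begin{thm}\label{thm:sharp}
Under the hypotheses of Theorem \ref{thm:main}, but without the bound on the sectional curvature,
\begin{equation}\label{sharp}
\theta\leq(m-1)\sqrt G\,|\tau-t_0|\qquad\text{on } M.
\end{equation}
Equality holds identically for an entire graph over the hyperbolic space of curvature $-G$.
\end{thm}

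\noindent Letting $G\to0$ we obtain a half-space theorem. When the sectional curvature is bounded below it already follows from Theorem \ref{thm:main}, and it is then Corollary 7 of \cite{CPR}.

\begin{crl}\label{crl:slice}
Let $\PP$ be complete with $\Ric\geq0$, and let $\psi:M\to\PP\times\RR$ be a maximal hypersurface for which $\pi$ is a covering map. If $\psi(M)$ misses a slice, then $\psi(M)$ is a slice.
\end{crl}

The abstract of \cite{CPR} announces two further results, on hypersurfaces with bounded angle or bounded height. They come from Theorems 1--3 of that paper, which we restate below and prove briefly in Section \ref{sec:H}. We do not discuss the variants in Theorems 4--8 of \cite{CPR}.

\begin{thm}[\cite{CPR}]\label{thm:angle}
Let $\Mbar=\PP^m\times_h\RR$ have complete, noncompact base, and let $\psi$ be a spacelike hypersurface for which $\pi$ is a covering map and $|H|\geq H_0>0$. Assume that, for some $G_0>0$, either
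\begin{itemize}
\item[(i)] $\Ricbar(X,X)\geq-mG_0\,\gbar(X,X)$ for all vectors $X$ tangent to the slices, or
\item[(ii)] $\pi$ has finite degree and $\liminf_{r\to\infty}r^{-1}\log\int_{B_r}h\leq m\sqrt{G_0}$, where $B_r\subseteq\PP$ are geodesic balls with a fixed center.
\end{itemize}
Then $\limsup_{x\to\infty}\cosh\theta(x)\geq\sqrt{1+H_0^2/G_0}$.
\end{thm}

\begin{thm}[\cite{CPR}]\label{thm:height}
Let $\PP\times\RR$ be a Lorentzian product whose base is complete, noncompact and has Ricci curvature bounded below. Let $\psi$ be a spacelike hypersurface for which $\pi$ is a covering map. If $H\geq0$ and $\liminf_{x\to\infty}H(x)>0$, then $\sup\tau=+\infty$. If $H\leq0$ and $\limsup_{x\to\infty}H(x)<0$, then $\inf\tau=-\infty$.
\end{thm}

We close with some comments on earlier work. To our knowledge, the only previous proof of the estimate is the one in \cite{CPR}. It follows Korevaar \cite{Ko} and Rosenberg, Schulze and Spruck \cite{RSS}: it multiplies $z^{1/(m-1)}$ by a cut-off depending on three parameters, derives a quadratic inequality for one of them, and passes to the limit along suitably tuned sequences. Our proof has none of these steps, but its local ingredients are not new. The Jacobi equation, the eigenvalue inequality for the shape operator and the exponential of the height are already combined in Bartnik's gradient estimate \cite{Ba}, and the exponent $1/(m-1)$ is that of \cite[Lemma 11]{CPR}. Taking a negative power in order to apply the maximum principle to a bounded function is a device of Cheng and Yau \cite{CY1}. What we add is the linear comparison described above and the use of Omori's principle \cite{Om} on the base. For recent work in flat space, see the cut-off estimate of Ma, Wu, Wu and Yu \cite{MWWY} for a Lorentzian prescribed mean curvature equation, and the proof of Bernstein's theorem from the Omori-Yau principle by Al\'ias and Mero\~no \cite{AM}.

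For minimal graphs in Riemannian products, the analogue of \eqref{estimate} under a Ricci bound alone is due to Colombo, Magliaro, Mari and Rigoli \cite{CMMR}. They also use a maximum principle at infinity, which they obtain from potential theory on the graph. The analogue of Corollary \ref{crl:slice} is proved there and, independently, by Ding \cite{Di}. The integral argument in our Section \ref{sec:sharp} is adapted from Colombo, Mari and Rigoli \cite{CMR}; see also \cite{PRS}. Finally, \eqref{sharp} is the counterpart for maximal hypersurfaces of the sharp form, due to Li and Wang \cite{LW}, of Yau's estimate for positive harmonic functions \cite{Ya}.

\section{The geometric setting}

Until the end of Section \ref{sec:sharp}, $\Mbar$ is a Lorentzian product and $z=\cosh\theta$. We write $\nabla$, $\Delta$, $\|\cdot\|$ for the connection, Laplacian and norm of $g$. We write $D$, $\Deltahat$, $\Hesshat$, $|\cdot|$ for the gradient, Laplacian, Hessian and norm of $\hat\sigma$. The distance for $\hat\sigma$ from a fixed point $o\in M$ is $r$, and $\Bhat_R=\{r<R\}$.

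Locally we may identify $M$ with the graph of $\tau$ over an open subset of $\PP$. Then $g=\hat\sigma-\di\tau^2$, and therefore
\begin{equation}\label{graph}
N=z(\partial_t+D\tau),\qquad z^2|D\tau|^2=z^2-1,\qquad g^{-1}=\hat\sigma^{-1}+z^2D\tau\otimes D\tau .
\end{equation}
With $AX=\nablabar_XN$, the Gauss formula reads $\nablabar_XY=\nabla_XY+g(AX,Y)N$. The two lemmas of this section are standard, and we include their proofs.

\begin{lemma}\label{lem:local}
If $\psi$ is maximal and \eqref{ricci} holds, then
\begin{gather}
\Delta\tau=0,\qquad\|\nabla\tau\|^2=z^2-1, \label{tau}\\
\Delta z\geq\big(\|A\|^2-(m-1)G(z^2-1)\big)z, \label{jacobi}\\
\tfrac{m}{m-1}\|\nabla z\|^2\leq(z^2-1)\|A\|^2, \label{kato}\\
\Delta\phi=\Deltahat\phi+z^2\,\Hesshat\,\phi\,(D\tau,D\tau)\qquad\text{for every }\phi\in C^2(M). \label{laplacian}
\end{gather}
\end{lemma}

\begin{proof}
Along $\psi$ we have $\partial_t=zN-\nabla\tau$, and taking squared lengths gives $\|\nabla\tau\|^2=z^2-1$. Since $\partial_t$ is parallel, the tangential and normal parts of the derivative of this identity give
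\[
\nabla_X\nabla\tau=zAX,\qquad\nabla z=A\nabla\tau .
\]
As $\trace A=0$, this proves \eqref{tau}. The traced Codazzi equation is $(\diver A)(X)=\Ricbar(X,N)$, and $\Ricbar(\partial_t,\cdot)=0$. Hence
\[
\Delta z=\diver(A\nabla\tau)=z\|A\|^2+\Ricbar(\nabla\tau,N)=\big(\|A\|^2+\Ricbar(N,N)\big)z .
\]
By \eqref{graph}, $\Ricbar(N,N)=z^2\Ric(D\tau,D\tau)\geq-(m-1)G(z^2-1)$, which proves \eqref{jacobi}.

Each eigenvalue $\lambda$ of $A$ is minus the sum of the other $m-1$, so $\lambda^2\leq(m-1)(\|A\|^2-\lambda^2)$, that is, $\frac m{m-1}\lambda^2\leq\|A\|^2$. Together with $\nabla z=A\nabla\tau$ this gives \eqref{kato}.

Finally, extend $\phi$ locally to a function on $\Mbar$ that does not depend on $t$. By the Gauss formula, the Hessian of $\phi$ for $g$ is $\Hesshat\,\phi+N(\phi)\,g(A\,\cdot,\cdot)$. Tracing with $g^{-1}$ gives \eqref{laplacian}.
\end{proof}

\begin{lemma}[Omori \cite{Om}]\label{lem:omori}
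Let $(M,\hat\sigma)$ be complete with sectional curvature at least $-B$, and let $f\in C^2(M)$ be bounded above. There are points $x_\eps$, $\eps>0$, such that
\[
\lim_{\eps\to0}f(x_\eps)=\sup_Mf,\qquad\Hesshat f\leq(3+\sqrt B)\,\eps\,\hat\sigma\quad\text{at }x_\eps .
\]
\end{lemma}

\begin{proof}
By completeness, $f-\eps\sqrt{1+r^2}$ attains its maximum at some point $x_\eps$. Since $f(x_\eps)\geq f(x)-\eps\sqrt{1+r(x)^2}$ for every $x$, we have $f(x_\eps)\to\sup f$. If $x_\eps=o$, then $Df=0$ and $\Hesshat f\leq\eps\hat\sigma$ there.

Otherwise we use Calabi's trick \cite{Ca}. Let $\ell=r(x_\eps)$, let $o'$ be the midpoint of a minimizing geodesic from $o$ to $x_\eps$, and put $s=\ell/2+\mathrm{dist}_{\hat\sigma}(o',\cdot)$. Then $s\geq r$ with equality at $x_\eps$, and $s$ is smooth near $x_\eps$. Thus $f-\eps\sqrt{1+s^2}$ also has a maximum at $x_\eps$, where
\begin{equation}\label{contact}
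Df=\frac{\eps\ell}{\sqrt{1+\ell^2}}\,Ds,\qquad
\Hesshat f\leq\eps\Big(\di s^2+\frac{\ell}{\sqrt{1+\ell^2}}\,\Hesshat\,s\Big).
\end{equation}
The Hessian comparison theorem gives $\Hesshat\,s\leq\sqrt B\coth(\sqrt B\ell/2)\,\hat\sigma\leq(2/\ell+\sqrt B)\,\hat\sigma$ at $x_\eps$, and the claim follows.
\end{proof}

\section{The gradient estimate for maximal hypersurfaces}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $M$ is connected, $u=|\tau-t_0|$ is one of the two functions $\pm(\tau-t_0)$. Set
\[
v=e^{-\sqrt G\,u},\qquad w=z^{-1/(m-1)},\qquad f=v-w .
\]
We must show that $f\leq0$. By \eqref{tau} we have $\Delta v=G(z^2-1)v$, while \eqref{jacobi} and \eqref{kato} give
\[
\Delta w=\frac{w}{m-1}\left(\frac m{m-1}\,\frac{\|\nabla z\|^2}{z^2}-\frac{\Delta z}{z}\right)\leq G(z^2-1)w .
\]
Moreover $v\leq1$ and $w\geq z^{-2}$, so $f\leq1-z^{-2}$. Therefore
\begin{equation}\label{key}
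\Delta f\geq G(z^2-1)f\geq Gz^2f^2\qquad\text{wherever } f>0 .
\end{equation}

Suppose that $\sup f>0$, and apply Lemma \ref{lem:omori} to the bounded function $f$. For small $\eps$ we have $f(x_\eps)>0$. By \eqref{key}, \eqref{laplacian} and \eqref{graph}, at $x_\eps$
\[
Gz^2f^2\leq\Delta f\leq(3+\sqrt B)\,\eps\,(m+z^2-1)\leq(3+\sqrt B)\,\eps\,mz^2 .
\]
Dividing by $z^2$ and letting $\eps\to0$ we obtain $G(\sup f)^2\leq0$, a contradiction.
\end{proof}

\section{The sharp hyperbolic angle estimate}\label{sec:sharp}

To dispense with the sectional curvature we replace Lemma \ref{lem:omori} by an integral argument.

\begin{lemma}\label{lem:integral}
Assume the hypotheses of Theorem \ref{thm:sharp}. Let $f\geq0$ be bounded and locally Lipschitz on $M$. Suppose that on $\{f>0\}$ it is smooth and satisfies $\Delta f\geq cz^2f$, for a constant $c>0$. Then $f\equiv0$.
\end{lemma}

\begin{proof}
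We may assume $f\leq1$. Let $\di V$ be the volume measure of $g$, let $u=|\tau-t_0|$, and for $R>2$ set
\[
\di\mu=z^2\,\di V,\qquad\eta=\Big(1-\frac{r+2u}{R}\Big)_+,\qquad\Omega=\{\eta>0\}\subseteq\Bhat_R .
\]
By \eqref{graph} and \eqref{tau}, $\|\nabla r\|\leq z$ a.e.\ and $\|\nabla u\|\leq z$, so $\|\nabla\eta\|\leq3z/R$ a.e. Testing $\Delta u=0$ with $\eta$ gives
\[
2\int_\Omega(z^2-1)\,\di V=-\int_\Omega g(\nabla u,\nabla r)\,\di V\leq\int_\Omega z^2\,\di V .
\]
Since $g\leq\hat\sigma$, this and Bishop's volume comparison yield, with $C$ independent of $R$,
\begin{equation}\label{volume}
\mu(\Omega)\leq2\,\vol_g(\Omega)\leq2\,\vol_{\hat\sigma}(\Bhat_R)\leq e^{CR}.
\end{equation}

Next let $p>2$ and $\varphi=\eta^p$. Test the inequality for $f$ with $\varphi^2(f-\delta)_+^{p-1}$ and let $\delta\to0^+$. By Young's inequality,
\begin{align*}
c\int\varphi^2f^p\,\di\mu
&\leq-\int\Big((p-1)\varphi^2f^{p-2}\|\nabla f\|^2+2\varphi f^{p-1}g(\nabla f,\nabla\varphi)\Big)\di V\\
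&\leq\frac1{p-1}\int f^p\|\nabla\varphi\|^2\,\di V
\leq\frac{9p^2}{(p-1)R^2}\int f^{p-1}\eta^{2p-2}\,\di\mu .
\end{align*}
By H\"older's inequality, the last integral is at most $\|f\eta^2\|_{L^p(\mu)}^{p-1}\,\mu(\Omega)^{1/p}$. Choosing $p=R$ and using \eqref{volume} we find
\[
\|f\eta^2\|_{L^R(\mu)}\leq\frac{9e^C}{c\,(R-1)}\longrightarrow0\qquad\text{as }R\to\infty .
\]
On the other hand $\eta\to1$ locally uniformly. If $f\geq\delta>0$ on some ball, the lower limit of the left-hand side would be at least $\delta$. Hence $f\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $n=m-1$ and $a=n\sqrt G$. Where $\theta>0$ the function $\theta$ is smooth, \eqref{kato} reads $\|A\|^2\geq(1+\frac1n)\|\nabla\theta\|^2$, and so \eqref{jacobi} gives
\begin{equation}\label{theta}
\Delta\theta\geq\frac{\coth\theta}{n}\big(\|\nabla\theta\|^2-a^2\sinh^2\theta\big).
\end{equation}
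For $s>0$ let $\Phi(s)=-\int_s^\infty(\sinh t)^{-1/n}\,\di t$. This function is negative and increasing, and
\[
\Phi''=-\frac{\coth s}{n}\,\Phi',\qquad
\Phi'''=\Big(\frac{\coth^2s}{n^2}+\frac1{n\sinh^2s}\Big)\Phi'\geq\frac{\Phi'}{n^2}.
\]
Fix $\eps>0$ and put $y=a|\tau-t_0|+\eps$. From \eqref{theta} and \eqref{tau} we get, where $\theta>0$,
\[
\Delta\Phi(\theta)\geq a^2\sinh^2\theta\;\Phi''(\theta),\qquad
\Delta\Phi(y)=a^2\sinh^2\theta\;\Phi''(y).
\]
The function $f=\Phi(\max\{\theta,y\})-\Phi(y)$ is locally Lipschitz and satisfies $0\leq f\leq-\Phi(\eps)$. On the set $\{f>0\}=\{\theta>y\}$ it is smooth, we have $\theta>\eps$, and
\[
\Delta f\geq a^2\sinh^2\theta\int_y^\theta\Phi'''(s)\,\di s\geq G\sinh^2\theta\,f\geq(G\tanh^2\eps)\,z^2f .
\]
By Lemma \ref{lem:integral}, $f\equiv0$, that is, $\theta\leq y$. Letting $\eps\to0$ proves \eqref{sharp}.

For the last assertion, write the hyperbolic space as $\RR\times\RR^{n}$ with the metric $\di s^2+e^{-2\sqrt Gs}|\di x|^2$, whose volume density is $e^{-as}$. Consider the graph of the positive function
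\[
\tau=a^{-1}\operatorname{arcsinh}(e^{as}).
\]
Here $|D\tau|<1$ and $zD\tau=e^{as}\partial_s$. This field is divergence free, so the graph is maximal by \eqref{meancurv} below. Its length is $\sinh\theta=e^{as}$, so $\theta=a\tau$.
\end{proof}

\begin{rmk}
In this example $\cosh\theta\geq\frac12e^{a\tau}$ and $\tau$ is unbounded, so the constant $(m-1)\sqrt G$ in \eqref{estimate} cannot be lowered either. The induced metric is incomplete, since the $s$-lines have finite length towards $s=+\infty$.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{crl:slice}]
Inequality \eqref{sharp} holds for every $G>0$, so $\theta\equiv0$. Then $\tau$ is constant by \eqref{tau}, and $\psi(M)$ is a whole slice because $\pi$ is onto.
\end{proof}

\section{Further results for hypersurfaces with nonzero mean curvature}\label{sec:H}

Now let $h$ be arbitrary and put $\hat h=h\circ\pi$. Near a point of $M$, extend $N$ by translations in $t$ and write $N=Y+h^{-1}\cosh\theta\,\partial_t$, with $Y$ tangent to the slices. We regard $Y$ as a vector field on $M$. Since $N$ is a unit field and the volume element of $\gbar$ is $h\,\di\vol_\sigma\,\di t$, we have
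\begin{equation}\label{meancurv}
mH=\diver_{\gbar}N=\hat h^{-1}\diver_{\hat\sigma}(\hat hY),\qquad|Y|=\sinh\theta .
\end{equation}
When $h\equiv1$, \eqref{graph} shows that $Y=zD\tau$.

The next proof is the divergence theorem argument of \cite{Sa} and \cite{CPR}. Using Lipschitz test functions avoids all integrals over geodesic spheres.

\begin{proof}[Proof of Theorem \ref{thm:angle}]
Let $V(R)=\int_{\Bhat_R}\hat h$, with integrals taken for $\hat\sigma$. In both cases
\begin{equation}\label{growth}
\liminf_{R\to\infty}R^{-1}\log V(R)\leq m\sqrt{G_0}.
\end{equation}
In case (ii) this holds because $V(R)\leq\deg(\pi)\int_{B_R}h$ for balls centered at $\pi(o)$. In case (i) the hypothesis means that $\Ric-h^{-1}\Hess\,h\geq-mG_0\,\sigma$, by \cite[Corollary 7.43]{ON}, and the same bound holds on $(M,\hat\sigma)$. Under this bound, the weighted Bishop-Gromov theorem \cite{Qi} states that $V(R)/\int_0^R\sinh^m(\sqrt{G_0}\,t)\,\di t$ is nonincreasing, and \eqref{growth} follows.

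If the conclusion fails, then $|Y|\leq b$ outside some ball $\Bhat_{R_0}$, with $0<b<H_0/\sqrt{G_0}$. For $R\geq R_0$ and $\delta>0$, test \eqref{meancurv} with $\min\{1,(R+\delta-r)_+/\delta\}$. Since $H$ has constant sign, we obtain
\[
mH_0V(R)\leq\frac b\delta\big(V(R+\delta)-V(R)\big).
\]
By iteration, the left-hand side of \eqref{growth} is at least $\delta^{-1}\log(1+mH_0\delta/b)$. As $\delta\to0$ this tends to $mH_0/b>m\sqrt{G_0}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
The reflection $t\mapsto-t$ reduces the second statement to the first. Suppose that $\sup\tau<\infty$, and for $\eps\leq1/2$ choose $x_\eps$ as in the proof of Lemma \ref{lem:omori}, with $f=\tau$. Formula \eqref{contact} was obtained without curvature assumptions. We have $\Hesshat\,s\,(Ds,Ds)=0$, and Laplacian comparison gives $\Deltahat s\leq C(1+1/\ell)$ at $x_\eps$, where $C$ denotes constants independent of $\eps$. It follows that at $x_\eps$, also when $x_\eps=o$,
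\[
|D\tau|\leq\eps,\qquad\Hesshat\,\tau\,(D\tau,D\tau)\leq\eps^3,\qquad\Deltahat\tau\leq C\eps .
\]
In particular $z\leq2$ there, and by \eqref{meancurv}
\[
mH=\diver_{\hat\sigma}(zD\tau)=z\Deltahat\tau+z^3\,\Hesshat\,\tau\,(D\tau,D\tau)\leq C\eps\qquad\text{at }x_\eps .
\]
Since $\liminf_{x\to\infty}H>0$, the points $x_\eps$ stay in a compact set as $\eps\to0$, so $\tau$ attains its supremum. As $\diver_{\hat\sigma}(zD\tau)\geq0$, the strong maximum principle makes $\tau$ constant. Then $H\equiv0$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} A. L. Albujer, L. J. Al\'ias, \emph{Calabi-Bernstein results for maximal surfaces in Lorentzian product spaces}, J. Geom. Phys. 59 (2009), 620--631.

\bibitem{AM} L. J. Al\'ias, M. A. Mero\~no, \emph{A short proof of Bernstein's theorem via the Omori--Yau maximum principle}, arXiv:2609.33643.

\bibitem{Ba} R. Bartnik, \emph{Existence of maximal surfaces in asymptotically flat spacetimes}, Comm. Math. Phys. 94 (1984), 155--175.

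\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

\bibitem{CY1} S.-Y. Cheng, S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem{CY2} S.-Y. Cheng, S.-T. Yau, \emph{Maximal space-like hypersurfaces in the Lorentz-Minkowski spaces}, Ann. of Math. 104 (1976), 407--419.

\bibitem{CMMR} G. Colombo, M. Magliaro, L. Mari, M. Rigoli, \emph{Bernstein and half-space properties for minimal graphs under Ricci lower bounds}, Int. Math. Res. Not. (2022); arXiv:1911.12054.

\bibitem{CMR} G. Colombo, L. Mari, M. Rigoli, \emph{On minimal graphs of sublinear growth over manifolds with non-negative Ricci curvature}, arXiv:2310.15620.

\bibitem{CPR} G. Colombo, J. A. S. Pelegr\'in, M. Rigoli, \emph{Spacelike hypersurfaces in standard static spacetimes}, Gen. Relativity Gravitation 51 (2019); arXiv:1901.08935. Statement numbers refer to the arXiv version.

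\bibitem{Di} Q. Ding, \emph{Liouville-type theorems for minimal graphs over manifolds}, Anal. PDE 14 (2021), 1925--1949.

\bibitem{Ko} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. 45, Part 2, Amer. Math. Soc., 1986, 81--89.

\bibitem{LW} P. Li, J. Wang, \emph{Complete manifolds with positive spectrum, II}, J. Differential Geom. 62 (2002), 143--162.

\bibitem{MWWY} X.-N. Ma, T. Wu, W. Wu, B. Yu, \emph{Liouville rigidity and universal spacelikeness estimates for a Lorentzian prescribed mean curvature equation}, arXiv:2608.07231.

\bibitem{Om} H. Omori, \emph{Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan 19 (1967), 205--214.

\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

\bibitem{PRS} S. Pigola, M. Rigoli, A. G. Setti, \emph{Maximum principles on Riemannian manifolds and applications}, Mem. Amer. Math. Soc. 174 (2005), no. 822.

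\bibitem{Qi} Z. Qian, \emph{Estimates for weighted volumes and applications}, Quart. J. Math. Oxford 48 (1997), 235--242.

\bibitem{RSS} H. Rosenberg, F. Schulze, J. Spruck, \emph{The half-space property and entire positive minimal graphs in $M\times\RR$}, J. Differential Geom. 95 (2013), 321--336.

\bibitem{Sa} I. M. C. Salavessa, \emph{Spacelike graphs with parallel mean curvature}, Bull. Belg. Math. Soc. Simon Stevin 15 (2008), 65--76.

\bibitem{Ya} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. 28 (1975), 201--228.

\end{thebibliography}

\end{document}
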